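# Curved Buckley–Leverett Fronts in Several Space Dimensions, with Applications to Waterflooding and Viscous Fingering

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the hyperbolic–elliptic system of two-phase flow in porous media, in any dimension $N\ge2$, we construct local in time entropy solutions issuing from a smooth curved interface. They consist of a rarefaction fan headed by a sonic shock. They are unique among solutions of this form with the natural expansion at $t=0$, and they depend continuously on the interface. The only stability assumption is Hagoort's condition on the mobilities at the shock. With quadratic relative permeabilities, it allows every viscosity ratio below $3$, although the sharp interface problem is ill posed above $1$. The theorem also solves Otto's relaxation of the unstable Muskat problem with unequal mobilities.

## 1 Introduction

When capillarity is neglected, two immiscible incompressible fluids in a porous medium obey the Buckley–Leverett system

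$$\partial_t s+\operatorname{div}\big(f(s)\,v\big)=0,\qquad \mu(s)\,v+\nabla p=0,\qquad \operatorname{div}v=0 .\tag{1.1}$$

Here $x=(x',x_N)\in\Omega=\mathbb T^{N-1}\times\mathbb R$, and $s\in[0,1]$ is the saturation of the injected fluid. The function $f$ is the fractional flow and $1/\mu$ is the total mobility. At infinity, the velocity $v$ equals the vertical unit vector $e$. The basic problem is the displacement of one fluid by the other:

$$s(0,x)=1\ \text{ if } x_N<\gamma(x'),\qquad s(0,x)=0\ \text{ if } x_N>\gamma(x').\tag{1.2}$$

For constant $\gamma$, the solution is classical [2, 18]: a shock raises the saturation from $0$ to a value $s_*$, and a rarefaction fan follows. Linearized analysis predicts that the stability of the shock is decided by comparing $\mu(s_*)$, rather than $\mu(1)$, with $\mu(0)$, see [9, 5, 19]. To our knowledge, no entropy solution with this structure has been constructed for a curved interface and a nonconstant mobility. We construct one here.

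The existence of entropy solutions to (1.1) in several dimensions is a long-standing problem, see the discussion in [6]. Classical solutions exist for short times if the data are smooth [16]. For discontinuous data there are generalized kinetic solutions [11], and solutions to regularized systems [6]. The Muskat problem, where the fluids stay separated, is well posed in the stable regime [8, 13] and ill posed in the unstable one [17].

The closest result is due to Castro, Faraco and Gebhard [4]. They construct a fan without shock for Otto's relaxed system [14], in the plane, with equal mobilities and an analytic interface. Different mobilities are among their open questions. Curved unstable interfaces with a viscosity jump were recently treated in [12], by convex integration for the unrelaxed equations.

Our setting resembles that of Colombo and Marcellini [7] for nonlocal balance laws. There, one freezes the nonlocal term, solves the resulting scalar law, and closes the argument by estimating the dependence on the frozen term. In (1.1), the nonlocal term is $v$. Unlike the convolution in [7], it is no smoother than $s$, and this has two consequences.

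In the fan, the feedback has size $1/t$, as in [3]. We overcome this by starting from an approximate solution of high order, a device used by Alinhac [1] for rarefaction waves. On the shock, the feedback loses a derivative. There we show that it is dissipative, by a variable coefficient version of the Saffman–Taylor computation [15]. The half derivative gained on the shock is exactly what the fan requires. The description of the fan by its level surfaces is taken from [4].

Section 2 states the main theorem. Sections 3 and 4 apply it to waterflooding and to Otto's system. The proofs are collected in Section 5.

## 2 Analytic Results

We write $\nabla'$ and $\operatorname{div}'$ for the operators in $x'$, and $v=(v',v_N)$. Let $s$ be measurable, equal to $1$ for $x_N\ll0$ and to $0$ for $x_N\gg0$. By the Lax–Milgram theorem, the last two equations in (1.1) determine a unique field $v=\mathcal V[s]\in e+L^2(\Omega)$.

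**Definition 2.1.** A map $s\in C^0([0,T];L^1_{\rm loc}(\Omega))$ with values in $[0,1]$, equal to its initial datum for large $|x_N|$, is an *entropy solution* to (1.1)–(1.2) if it satisfies (1.2) and, with $v(t)=\mathcal V[s(t)]$,

$$\partial_t\eta(s)+\operatorname{div}\big(q(s)v\big)\le0\tag{2.1}$$

in distributions, for all convex $\eta\in C^2$ and $q'=\eta'f'$.

Thus $s$ is a Kružkov solution [10] of the scalar law with frozen velocity. We assume the following.

- **(f)** $f\in C^\infty([0,1])$ is nondecreasing and $f(0)=0$. There is $s_*\in[0,1[$ such that $f''<0$ on $[s_*,1]$, $f(s_*)=s_*f'(s_*)$, and $f(s)\le s f'(s_*)$ on $[0,s_*]$.
- **(μ)** $\mu\in C^\infty([0,1])$ is positive. If $s_*>0$, then $\mu(s_*)>\mu(0)$.
- **(γ)** $\gamma\in C^\infty(\mathbb T^{N-1})$, and the initial flux $F_\gamma=\mathcal V[s(0)]\cdot(-\nabla\gamma,1)$ through the interface is positive.

The inequality in (μ) is Hagoort's condition [9]. Nothing is required of $\mu(1)$, nor of the monotonicity of $\mu$. Assumption (γ) says that the injected fluid advances everywhere. It holds for all smooth $\gamma$ if $\mu(0)=\mu(1)$, since then $\mathcal V[s(0)]=e$. In general it holds for $\gamma$ small in $C^2$, by Schauder estimates.

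Set $c_0=f'(1)$, $c_1=f'(s_*)$ and $S=\mathbb T^{N-1}\times\,]c_0,c_1[$. Let $\sigma:[c_0,c_1]\to[s_*,1]$ be the inverse of $f'$. To $\varphi\in C^1(\bar S)$ with $\partial_c\varphi>0$ we associate

$$s_\varphi(x)=\begin{cases}1& x_N<\varphi(x',c_0),\\ \sigma(c)& x_N=\varphi(x',c),\quad c\in[c_0,c_1],\\ 0& x_N>\varphi(x',c_1).\end{cases}$$

Let $F[\varphi](x',c)=\mathcal V[s_\varphi]\cdot(-\nabla'\varphi,1)$ be the flux through the surface with label $c$. We shall solve

$$\partial_t\varphi=c\,F[\varphi].\tag{2.2}$$

**Theorem 2.2.** *Let $N\ge2$ and assume* (f), (μ), (γ). *There are functions $\varphi_j\in C^\infty(\bar S)$, with $\varphi_0=\gamma$ and $\varphi_1=cF_\gamma$, such that the following holds.*

1. *For all integers $m\ge N+3$ and $n\ge1$, there are $T,C>0$ and a solution $\varphi\in C^1(]0,T]\times\bar S)$ to (2.2), with $\partial_c\varphi>0$ and*
$$\Big\|\varphi(t)-\sum_{j\le n}t^j\varphi_j\Big\|_{H^m(S)}\le C\,t^{n+1}.\tag{2.3}$$
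*The map $t\mapsto s_{\varphi(t)}$ is an entropy solution to (1.1)–(1.2), with bounded velocity.*

2. *There are $m_0,n_0$ such that any two solutions to (2.2) satisfying (2.3) with $(m,n)=(m_0,n_0)$ coincide for small times. Moreover, (2.3) holds for all $m,n$ for every solution that is smooth up to $t=0$, with $\varphi=\gamma$ and $\partial_t\partial_c\varphi>0$ there.*

3. *For $m\ge m_0$ and $n\ge n_0$, the constants $T,C$ can be chosen uniformly on a $C^\infty$ neighborhood of $\gamma$, so that $\gamma\mapsto\varphi$ is continuous into $C^0([0,T];H^{m-1}(S))$.*

The proof is in Section 5. Let us delimit the result. It is local in time, and it does not give existence for arbitrary bounded data. Uniqueness is proved among fronts, not among all entropy solutions. If $\mu(s_*)<\mu(0)$, formula (5.12) below is backward parabolic, in agreement with the linear theory, but we do not prove nonexistence in that case.

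## 3 Water Displacing Oil

Let $M>0$ be the ratio of the viscosity of oil to that of water. With the standard quadratic relative permeabilities,

$$\lambda(s)=Ms^2+(1-s)^2,\qquad f(s)=\frac{Ms^2}{\lambda(s)},\qquad \mu(s)=\frac1{\lambda(s)}.\tag{3.1}$$

**Proposition 3.1.** *The model (3.1) satisfies* (f) *with $s_*=(1+M)^{-1/2}$. It satisfies* (μ) *if and only if $M<3$.*

For $1<M<3$, a sharp interface between water and oil is Saffman–Taylor unstable, since $\mu(1)<\mu(0)$. The mobility is also unfavorably ordered throughout the fan. Nevertheless, Theorem 2.2 solves the problem for every smooth interface satisfying (γ). The threshold $3$ is the one predicted by the linear theory.

## 4 Viscous Fingering with Unequal Mobilities

Consider two fluids with mobilities $k_1\ne k_2$ and specific weights $\rho_1,\rho_2$, the first fluid lying below. Otto's relaxation [14] of the Muskat problem is the system with linear relative permeabilities

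$$\partial_ts+\operatorname{div}(s\,u_1)=0,\qquad \partial_t(1-s)+\operatorname{div}\big((1-s)u_2\big)=0,\qquad u_i=-k_i(\nabla p+\rho_ie).\tag{4.1}$$

The total velocity $u=su_1+(1-s)u_2$ equals $u_\infty e$ at infinity. Put $u_*=k_1k_2(\rho_1-\rho_2)/(k_1-k_2)$. The interface is *fully unstable* if, at $t=0$,

$$(k_1-k_2)\,(u-u_*e)\cdot(-\nabla\gamma,1)>0\quad\text{along the interface.}\tag{4.2}$$

This is the reverse of the Rayleigh–Taylor stability condition.

**Proposition 4.1.** *For every $k_1\neq k_2$ and every smooth fully unstable interface, (4.1)–(1.2) is transformed by an affine change of variables into a problem satisfying* (f), (μ), (γ) *with $s_*=0$. It therefore has a local entropy solution, which is Lipschitz continuous in $x$ for $t>0$.*

This answers, at the level of local existence, the question on different mobilities raised in [4].

## 5 Technical Details

Step 1 solves the scalar law with frozen velocity. Step 2 builds approximate solutions of any order, and Step 3 rescales the fan to unit thickness. Steps 4 to 7 estimate the dependence of the velocity on the saturation. They lead to an inequality

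$$t\,E'\le C_0\,(E+t^{2k})$$

for the squared distance $E$ from an approximate solution of order $k$. The essential point is that $C_0$ does not depend on $k$. Steps 8 and 9 then give the theorem. We assume $s_*>0$ until Step 10.

**Proof of Theorem 2.2.**

**1: The Frozen Problem.** Let $\varphi$ be $C^1$ with $\partial_c\varphi>0$, and put $\nu=(-\nabla'\varphi,1)$. Let $v$ be bounded, divergence free, and $C^1$ in $x$ up to the boundary in each of the three regions defining $s=s_\varphi$. Assume that $F=v\cdot\nu>0$ and $\partial_t\varphi=cF$.

In the fan, $\nabla s=\partial_Ns\,\nu$ and $\partial_ts=-\partial_Ns\,\partial_t\varphi$. Hence $\partial_ts+f'(s)v\cdot\nabla s=0$. Across the lowest surface, $s$ and $F$ are continuous. So the left side of (2.1) is concentrated on the top surface, where its density with respect to $dt\,dx'$ is

$$F\int_0^{s_*}\eta'(z)\big(c_1-f'(z)\big)\,dz=-F\int_0^{s_*}\eta''(z)\big(c_1z-f(z)\big)\,dz\le0$$

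by (f). Thus (2.1) holds.

**2: Approximate Solutions.** Given $\varphi$, parametrize $\Omega$ by the three pieces $\Omega^-=\{\zeta<0\}$, $S$ and $\Omega^+=\{\zeta>0\}$. The point $(x',\zeta)$ has height $\varphi(x',c_0)+\zeta$, $\varphi(x',\zeta)$ and $\varphi(x',c_1)+\zeta$, respectively. We call this height $\varphi$ on all three pieces.

In these coordinates $\mu$ is a known function, equal to $\mu(1)$, $\mu(\sigma(\zeta))$ and $\mu(0)$. With $J=\partial_\zeta\varphi$, $H=Jv'$ and $F=v\cdot\nu$, the equations for $v$ become

$$\partial_\zeta F+\operatorname{div}'H=0,\qquad \partial_\zeta p=-J\mu v_N,\qquad \nabla'p=-\mu\,(v'+v_N\nabla'\varphi),\tag{5.1}$$

with $p$ and $F$ continuous at the two junctions. In particular, $v$ is a linear function of $(F,\nabla'p)$, with coefficients smooth in $\nabla'\varphi$. On $\Omega^\pm$, the function $\tilde p=p+\mu\varphi$ satisfies

$$(H,F-1)=-\mu^{-1}A\nabla\tilde p,\qquad A=\begin{pmatrix}I&-\nabla'\varphi\\-\nabla'\varphi^T&|\nu|^2\end{pmatrix}.\tag{5.2}$$

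We solve (5.1) and (2.2) in formal power series of $t$, starting from $\varphi_0=\gamma$. Suppose that $\varphi_0,\dots,\varphi_j$ are known, together with the coefficients of $p$ and $F$ of order less than $j$.

On $S$ the series $J$ has no constant term. So (5.1) determines $H_j$, $\partial_\zeta p_j$ and $\partial_\zeta F_j$ there. This prescribes the jumps of $\tilde p_j$ and $F_j$ between $\Omega^-$ and $\Omega^+$. The jump of $F_j$ is a horizontal divergence, so it has zero mean.

On $\Omega^\pm$, (5.2) gives $(H_j,F_j)$ as $-\mu^{-1}A_0\nabla\tilde p_j$ plus known terms. For $j\geq1$, these terms lie in every Sobolev space. We thus have a linear transmission problem with smooth data. By the Lax–Milgram theorem and elliptic regularity, it has a solution with $\nabla\tilde p_j\in H^\infty(\Omega^\pm)$, unique up to a constant. Finally, set

$$\varphi_{j+1}=\frac{c\,F_j}{j+1}\quad\text{on }S.\tag{5.3}$$

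For $j=0$, the transmission problem is the one defining $\mathcal V[s(0)]$. Hence $F_0=F_\gamma$ on $S$ and $\varphi_1=cF_\gamma$. Let $v_0$ be the coefficient of order zero of $v$.

Truncate $\varphi,p,H,F$ at order $K\geq2$, and call the results $\varphi^a,p^a,H^a,F^a$. Define $v^a$ by $H^a=J^a(v^a)'$ and $F^a=v^a\cdot\nu^a$. It is smooth down to $t=0$, because on $S$ we have $H_0=0$ and $J^a/t=F_\gamma+O(t)$.

The divergence constraint and the continuity conditions are linear, so they hold exactly. Darcy's law and the equation $\partial_t\varphi^a=cF^a$ hold up to errors $O(t^K)$, in every Sobolev norm in $(x',\zeta)$.

**3: Rescaling.** Fix a small $t$. Put $y'=x'/t$, and put $y_N=c_0+\zeta/t$, $\zeta$, $c_1+\zeta/t$ on the three pieces. Then $y$ ranges over $(t^{-1}\mathbb T)^{N-1}\times\mathbb R$. This cylinder is cut by the planes $\Sigma_0=\{y_N=c_0\}$ and $\Sigma=\{y_N=c_1\}$, which bound a strip $S_t$.

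Let $\mathcal H^j$ and $\mathcal W^j$ be the piecewise $H^j$ and $W^{j,\infty}$ spaces. Let $|\cdot|_j$ be the $H^j$ norm on either plane. Brackets denote the upper trace minus the lower trace. The Sobolev, trace and product inequalities hold uniformly in $t\le1$.

A height function $h(y)$ with $\partial_Nh>0$ defines the chart $y\mapsto t\,(y',h(y))$ of $\Omega$. In it, the rescaled gradient is

$$D^h=\Big(\nabla'-\frac{\nabla'h}{\partial_Nh}\,\partial_N,\ \frac1{\partial_Nh}\,\partial_N\Big).$$

With $\nu=(-\nabla'h,1)$, define

$$\mathcal L_hV=\big(D^h\cdot V,\ D^h\wedge(\mu V)\big),\qquad \mathcal B_hV=\big([V]\cdot\nu,\ [\mu V']+[\mu V_N]\nabla'h\big)\ \text{ on }\Sigma .$$

The Darcy velocity, written in this chart, satisfies $\mathcal L_hV=0$ off the planes, $\mathcal B_hV=0$ on $\Sigma$, and $[V]=0$ on $\Sigma_0$.

Fix $m\ge N+3$. Let $\mathbf h_0$ equal $(\nabla\gamma,F_\gamma)$ in the strip and $(\nabla\gamma,1)$ outside, evaluated at $x'=ty'$. We call $(h^a,V^a)$ a *reference state with defect* $r\in[0,t]$ if:

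- $V^a\in e+\mathcal H^m$ represents a divergence free field;
- $\|\mu V^a+D^{h^a}P^a\|_{\mathcal H^m}\le r$ for some continuous $P^a$;
- the following bound holds:
$$\|\nabla h^a-\mathbf h_0\|_{\mathcal W^{m+1}}+\|V^a-v_0\|_{\mathcal W^{m+1}}\le t^{1/2}.\tag{5.4}$$

We write $\mathcal L_a,\mathcal B_a$ for the operators associated with $h^a$. The first two conditions give

$$\|\mathcal L_aV^a\|_{\mathcal H^{m-1}}+|\mathcal B_aV^a|_{m-1/2}+\big|[V^a]_{\Sigma_0}\big|_{m-1/2}\le Cr .$$

For the pair $(\varphi^a/t,v^a)$ of Step 2, the left side of (5.4) is $O(t)$. Rescaling multiplies Sobolev norms by at most $Ct^{-N/2}$. So, given $k\geq1$, the choice $K=k+N$ yields for small $t$ a reference state with $r=t^k$ and $\|cF^a-\partial_t\varphi^a\|_{H^{m+1}(S_t)}\le t^k$.

In Steps 4 to 7, all constants and smallness conditions depend only on $f,\mu,\gamma,N,m$, and not on the reference state.

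**4: A Linear Estimate.** First let $\mathbb R^N$ be split by a hyperplane with unit normal $\mathbf n$, and let $\mu^\pm>0$ be constants. Let $u=(u_T,u_{\mathbf n})$ be $H^1$ on each side. Put $d=\|\operatorname{div}u\|_{L^2}+\|\operatorname{curl}u\|_{L^2}$, computed off the plane, and $\Lambda=(-\Delta_T)^{1/2}$. We claim that

$$\big\|\mu^+u^+_{\mathbf n}+\mu^-u^-_{\mathbf n}-\Lambda^{-1}\operatorname{div}_T[\mu u_T]\big\|_{\dot H^{1/2}}\le Cd,\tag{5.5}$$

$$\|\nabla u\|_{L^2}\le C\big(d+\|[u_{\mathbf n}]\|_{\dot H^{1/2}}+\|[\mu u_T]\|_{\dot H^{1/2}}\big).\tag{5.6}$$

Take the tangential Fourier transform and put $b=i\xi\cdot\hat u_T/|\xi|$. The expressions $\partial_{\mathbf n}\hat u_{\mathbf n}+|\xi|b$ and $\partial_{\mathbf n}b+|\xi|\hat u_{\mathbf n}$ are components of the divergence and of the curl. Hence $(\partial_{\mathbf n}\mp|\xi|)(\hat u_{\mathbf n}\mp b)$ has $L^2$ norm at most $Cd$.

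Use the upper signs on the upper side and the lower signs on the lower side, and integrate against $e^{-|\xi||x_{\mathbf n}|}$. This gives $\||\xi|^{1/2}(\hat u^\pm_{\mathbf n}\mp b^\pm)\|_{L^2}\le Cd$, whence (5.5).

Now (5.5) and the jump $[u_{\mathbf n}]$ control both traces $u^\pm_{\mathbf n}$. On each side, $\int|\nabla u|^2$ differs from $\int(|\operatorname{div}u|^2+|\operatorname{curl}u|^2)$ by the boundary term $\pm2\int u_{\mathbf n}\operatorname{div}_Tu_T$. This is at most $C\|u_{\mathbf n}\|_{\dot H^{1/2}}\|\nabla u\|_{L^2}$, and (5.6) follows.

Next, we localize. Choose $\chi_i(y')$ with $\sum\chi_i^2=1$, bounded overlap, supports of diameter at most $t^{-1/2}$, and derivatives $O(t^{1/2})$. Then $\sum_i|\chi_iw|_j^2$ is comparable to $|w|_j^2$ for $0\le j\le2$. Choose also $\theta(y_N)$ equal to $0$ near and below $\Sigma_0$, and to $1$ near and above $\Sigma$.

By (5.4), over the support of $\chi_i$, $\nabla h^a$ differs by $O(t^{1/2})$ in $\mathcal W^1$ from the gradient of a continuous piecewise affine function $h_i$. Likewise, the traces of $V^a$ on $\Sigma$ differ by $O(t^{1/2})$ from frozen values of $v_0^\pm$. In the coordinates $(y',h_i(y))$, the operator $D^{h_i}$ is the ordinary gradient.

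Apply (5.6) to $\chi_i\theta U$ and to $\chi_i(1-\theta)U$, sum over $i$, and absorb the errors of size $t^{1/2}$. We obtain the case $j=1$ of

$$\|U\|_{\mathcal H^j}\le C\Big(\|\mathcal L_aU\|_{\mathcal H^{j-1}}+|\mathcal B_aU|_{j-1/2}+\big|[U]_{\Sigma_0}\big|_{j-1/2}+\|U\|_{L^2}\Big),\quad 1\le j\le m.\tag{5.7}$$

The other cases follow by induction. Apply the case $j=1$ to horizontal derivatives of order $j-1$; the commutators are bounded by $\|U\|_{\mathcal H^{j-1}}$. The remaining derivatives are recovered from $\mathcal L_aU$, which determines $\nu^a\cdot\partial_NU$ and $\nu^a\wedge\partial_NU$, hence $\partial_NU$, in terms of $U$ and $\nabla'U$.

**5: Dependence of the Velocity on the Saturation.** Let $G$ be smooth on $\bar S_t$, with trace $G_*$ on $\Sigma$. Let $\mathcal E$ be an extension operator in $y_N$, bounded on every $H^j$, whose values are supported in a fixed range of $y_N$. Put $h=h^a+\mathcal EG$. Define

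$$\langle G,\tilde G\rangle=\langle G,\tilde G\rangle_{H^m(S_t)}+\langle G_*,\tilde G_*\rangle_\Sigma,$$

$$\langle w,\psi\rangle_\Sigma=\sum_{|\beta|\le m-1}\int_\Sigma\big(\partial^\beta w\,\partial^\beta\psi+\nabla'\partial^\beta w\cdot\nabla'\partial^\beta\psi\big),$$

and

$$E=\langle G,G\rangle,\qquad Q=|G_*|_{m+1/2},\qquad\varepsilon=\sqrt E+r .$$

Assume $\sqrt E\le\delta$, with $\delta$ small. No bound on $Q$ is assumed. Let $V$ be the Darcy velocity for the height function $h$, and put $U=V-V^a$. Classical transmission regularity gives $U\in\mathcal H^m$.

Let $\Psi(y)=(y',h(y))$. The field $W=(\partial_Nh\,V',V\cdot\nu)$ is divergence free in $y$. Darcy's law says that $\mu BW$ is a gradient, where $B=\nabla\Psi^T\nabla\Psi/\partial_Nh$ is uniformly positive definite. The same holds for the reference state, up to an error of size $Cr$ in $L^2$. Subtract the two relations and test with $W-W^a$. Since $W^a$ is bounded,

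$$\|U\|_{L^2}\le C\big(\|G\|_{H^1(S_t)}+r\big).\tag{5.8}$$

Moreover, $[U]=-[V^a]$ on $\Sigma_0$, and

$$\begin{aligned}\mathcal L_aU&=(\mathcal L_a-\mathcal L_h)(V^a+U)-\mathcal L_aV^a,\\ \mathcal B_aU&=\big([V']\cdot\nabla'G_*,\ -[\mu V_N]\nabla'G_*\big)-\mathcal B_aV^a .\end{aligned}\tag{5.9}$$

The coefficients of $\mathcal L_a-\mathcal L_h$ have norm at most $C\sqrt E$ in the algebra $\mathcal H^{m-1}$. So, for $j\le m$,

$$\|\mathcal L_aU\|_{\mathcal H^{j-1}}\le C\big(\varepsilon+\delta\|U\|_{\mathcal H^j}\big).$$

Since $H^{m-3/2}(\Sigma)$ is an algebra,

$$|\mathcal B_aU|_{m-3/2}\le C\big(\varepsilon+\delta\|U\|_{\mathcal H^{m-1}}\big).$$

At the top order, the tame product estimate gives

$$|\mathcal B_aU|_{m-1/2}\le C\big(r+Q+\|U\|_{L^\infty}Q+\delta\|U\|_{\mathcal H^m}\big).$$

Use (5.7) and (5.8), first with $j=m-1$, which bounds $\|U\|_{L^\infty}$, and then with $j=m$. For small $\delta$,

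$$\|U\|_{\mathcal H^{m-1}}\le C\varepsilon,\qquad\|U\|_{\mathcal H^m}\le C(\varepsilon+Q).\tag{5.10}$$

For two functions $G,\tilde G$ as above, subtract the identities (5.9) and repeat the argument. This yields

$$\begin{aligned}\|V-\tilde V\|_{L^2}&\le C\,\|G-\tilde G\|_{H^1},\\ \|V-\tilde V\|_{\mathcal H^m}&\le C'\big(\|G-\tilde G\|_{H^m}+|G_*-\tilde G_*|_{m+1/2}\big),\end{aligned}\tag{5.11}$$

where $C'$ depends also on bounds for $Q$ and $\tilde Q$. The first inequality, like (5.8), needs only that both charts be bi-Lipschitz and one velocity be bounded. By density, the estimates of Steps 5 to 7 extend to all $G$ with $G,\nabla'G\in H^m(S_t)$ and $\sqrt E<\delta$.

**6: Dissipation on the Shock.** Put $F=V\cdot\nu$ and $F^a=V^a\cdot\nu^a$. On $\Sigma$,

$$w:=F-F^a=U^-\cdot\nu^a-(V')^-\cdot\nabla'G_* .$$

Fix a horizontal multi-index $\beta$ with $|\beta|\le m-1$, and set

$$u_i=\chi_i\theta\,\partial^\beta U,\qquad\psi_i=\chi_i\partial^\beta G_*,\qquad w_i=\chi_i\partial^\beta w .$$

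Let $\omega=\varepsilon+(\delta+t^{1/2})Q$. We write $\approx$ when the norms of the differences have $\ell^2$ sum over $i$ at most $C\omega$. The norm is $L^2$ off the plane and $\dot H^{1/2}$ on it.

Work in the coordinates $(y',h_i(y))$, with frozen normal $\nu_i$ and frozen values of $v_0$ and $F_\gamma$. Applying $\chi_i\theta\partial^\beta$ to (5.9) and to the formula for $w$, we find

$$\operatorname{div}u_i\approx0,\qquad \operatorname{curl}u_i\approx0,\qquad w_i\approx u_i^-\cdot\nu_i-(v_0')^-\cdot\nabla'\psi_i,$$

$$[u_i]\cdot\nu_i\approx[v_0']\cdot\nabla'\psi_i,\qquad[\mu\,u_{i,T}]\approx-[\mu\,v_{0,N}]\,\nabla_T\psi_i .$$

Indeed, the omitted terms are of four kinds, and by (5.10) each is $O(\omega)$.

- The commutators with coefficients and cutoffs, and the term containing $\partial_N\mu$, are bounded by $C(\|U\|_{\mathcal H^{m-1}}+|G_*|_{m-1/2})$.
- The term $(\mathcal L_a-\mathcal L_h)V^a$ and the defects are bounded by $C\varepsilon$.
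- The products of $U$ with $G$ are bounded by $C(\delta\|U\|_{\mathcal H^m}+\varepsilon Q)$, and $\varepsilon\le\delta+t$.
- Freezing the coefficients costs $Ct^{1/2}(\|U\|_{\mathcal H^m}+Q)$.

On $\Sigma$ we have $\mu^+=\mu(0)$ and $\mu^-=\mu(s_*)$. The tangential part of $\mu v_0$ and the normal part of $v_0$ are continuous. Therefore $[\mu v_{0,N}]=[\mu]F_\gamma/|\nu_i|^2$, and (5.5) gives

$$(\mu^+u_i^++\mu^-u_i^-)\cdot\nu_i\approx[\mu]\,\frac{F_\gamma}{|\nu_i|}\,\Lambda\psi_i .$$

Eliminating $u_i^+\cdot\nu_i$ by means of its jump, we get

$$w_i\approx-\frac{\mu(s_*)-\mu(0)}{\mu(s_*)+\mu(0)}\,\frac{F_\gamma}{|\nu_i|}\,\Lambda\psi_i-b_i\cdot\nabla'\psi_i,\tag{5.12}$$

where $b_i$ is the constant vector $\big(\mu^+(v_0')^++\mu^-(v_0')^-\big)/(\mu^++\mu^-)$.

In the variable $y'$, the symbol of $\Lambda$ is at least $|\xi|/|\nu_i|$, and $b_i\cdot\nabla'$ is skew-adjoint. By (μ) and (γ), there is thus $\kappa>0$ such that

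$$\sum_i\int\nabla'w_i\cdot\nabla'\psi_i\le-\kappa\sum_i\|\psi_i\|^2_{\dot H^{3/2}}+C\omega Q .$$

Since $\sum\chi_i^2=1$, the left side equals

$$\int\nabla'\partial^\beta w\cdot\nabla'\partial^\beta G_*+\int\sum_i|\nabla\chi_i|^2\,\partial^\beta w\,\partial^\beta G_* .$$

The last integral, like $\int\partial^\beta w\,\partial^\beta G_*$, is at most $C\varepsilon(\varepsilon+Q)$ in absolute value. Also, $Q^2\le C\big(E+\sum_{i,\beta}\|\psi_i\|^2_{\dot H^{3/2}}\big)$. Sum over $\beta$, and take $\delta$ and $t$ small. With a smaller $\kappa$,

$$\langle F-F^a,G_*\rangle_\Sigma\le-\kappa Q^2+C\varepsilon^2.\tag{5.13}$$

**7: The Energy Inequality.** In the strip, $F-F^a=U\cdot\nu^a-V'\cdot\nabla'G$. The transport is horizontal, so integrating by parts produces no boundary terms. The usual commutator estimate and (5.10) give

$$\langle c(F-F^a),G\rangle_{H^m(S_t)}\le C\|U\|_{\mathcal H^m}\sqrt E+C\big(1+\|U\|_{\mathcal H^m}\big)E\le C\varepsilon(\varepsilon+Q).$$

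On $\Sigma$ we have $c=c_1>0$. Adding $c_1$ times (5.13) absorbs $Q$:

$$\langle c(F-F^a),G\rangle\le C(E+r^2).\tag{5.14}$$

Now let $g=g(t,x',c)$ and $G(y)=t^{-1}g(t,ty',y_N)$. Then $E(t)$ is a sum of squared $L^2$ norms of derivatives of $g$, with weights $t^{2j-N-1}$, where $j\le m$ counts the horizontal derivatives. Regarding $\partial_tg$ as a function of $y$, we obtain

$$tE'\le2mE+2\langle\partial_tg,G\rangle.\tag{5.15}$$

**8: Existence.** Let $\varphi^a$ be as in Step 3, with $r=t^k$. Let $\mathcal J_L$ be the projection on the horizontal frequencies of size at most $L$. Consider, in $\mathcal J_LH^m(S)$,

$$\partial_tg=\mathcal J_L\big(cF[\varphi^a+g]-\partial_t\varphi^a\big),\qquad g(1/L)=0 .$$

For fixed $L$ and $t\ge1/L$, horizontal derivatives are bounded operators on this space. By (5.11), the right side is continuous in $t$ and Lipschitz in $g$ on $\{\sqrt E<\delta\}$. Banach's fixed point theorem gives a solution $g_L$, which can be continued as long as it stays away from the boundary of that set.

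The projection $\mathcal J_L$ is orthogonal for $\langle\cdot,\cdot\rangle$. Hence (5.14) and (5.15) give

$$tE'\le C_0(E+t^{2k}),$$

with $C_0$ independent of $L$ and $k$. Now choose $k\ge\max\{C_0,\,m+n+1\}$. Then choose $T$ so small that Steps 3 to 7 apply on $]0,T]$ and $T^k<\delta/2$. Gronwall's lemma yields

$$E(t)\le\frac{C_0}{2k-C_0}\,t^{2k}\le t^{2k}.$$

So $g_L$ exists on all of $[1/L,T]$.

On each interval $[\tau,T]$ with $\tau>0$, the functions $g_L$ are bounded in $H^m(S)$. By (5.10), $\partial_tg_L$ is bounded in $H^{m-1}(S)$. A subsequence therefore converges in $C^0([\tau,T];H^{m-1})$, for every $\tau$, to some $g$.

By the first inequality in (5.11), the velocities converge to the velocity of $\varphi=\varphi^a+g$. Hence $\varphi$ solves (2.2), and the bounds $E\le t^{2k}$ and $\|U\|_{\mathcal H^{m-1}}\le Ct^k$ pass to the limit.

It follows that the velocity is bounded and piecewise $C^1$, and that $F[\varphi]$ is continuous and equal to $F_\gamma+O(t)$. Moreover, $\|g(t)\|_{H^m(S)}\le Ct^{k-m}$, which gives (2.3). After reducing $T$, both $\partial_c\varphi$ and $F[\varphi]$ are positive. The initial datum is attained by (2.3), and Step 1 completes the proof of assertion 1.

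**9: Uniqueness and Continuous Dependence.** Take $m=N+3$ and $m_0=m+N+4$. Let $\varphi,\tilde\varphi$ solve (2.2) and satisfy (2.3) with $(m_0,n_0)$, where $n_0\ge N+1$.

Compare $\varphi$ with an approximate solution of higher order, using Step 5 with $m_0-1$ in place of $m$. By Sobolev embedding, the corresponding height function and Darcy velocity satisfy (5.4) for small $t$. So $\varphi$ itself provides a reference state, with defect $0$.

Apply (5.14) and (5.15) to $g=\tilde\varphi-\varphi$. This gives $tE'\le C_0E$, so $t^{-C_0}E$ is nonincreasing. But (2.3) gives $E\le Ct^{2n_0-2N}$. If $2n_0-2N>C_0$, then $E$ vanishes for small $t$.

Next, let $\varphi$ be a solution that is smooth up to $t=0$, as in assertion 2. Run Step 2 with its own Taylor coefficients, without imposing (5.3). The proof of (5.8) applies and shows that $\sum t^jF_j$ is the asymptotic expansion of $F[\varphi]$ in $L^2(S)$. Equation (2.2) then forces (5.3). This proves assertion 2.

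Finally, all constants above depend on $\gamma$ only through $\min F_\gamma$ and finitely many derivatives, and each $\varphi_j$ depends continuously on $\gamma$. So $T$, $C$ and the interval of uniqueness are locally uniform, and we reduce $T$ to that interval. If the interfaces converge, the solutions are precompact in $C^0([0,T];H^{m-1})$, by (2.3) and the bounds of Step 8. Every limit solves (2.2) and satisfies (2.3). Assertion 2 identifies it, and assertion 3 follows.

**10: The Case $s_*=0$.** Now $\mu$ is continuous across $\Sigma$, so $[V]=0$ there. Treat $\Sigma$ exactly as $\Sigma_0$, delete all terms containing $G_*$ or $Q$, and omit Step 6. The rest of the proof is unchanged. ∎

**Proof of Proposition 3.1.** We have

$$\frac{f(s)}{s}=\frac{M}{(1+M)s-2+1/s}.$$

This is maximal at $s_*=(1+M)^{-1/2}$, which gives the two chord conditions in (f). Moreover,

$$f'=\frac{2Ms(1-s)}{\lambda^2},\qquad f''=\frac{2M\big(1-(1+M)s^2(3-2s)\big)}{\lambda^3}.$$

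Hence $f'\ge0$, and $f''<0$ on $[s_*,1]$. Finally, $\lambda(s_*)=2(1-s_*)$ and $\lambda(0)=1$. So (μ) holds exactly when $s_*>1/2$, that is, when $M<3$. ∎

**Proof of Proposition 4.1.** Put

$$\pi=p+\frac{k_1\rho_1-k_2\rho_2}{k_1-k_2}\,x_N,$$

so that $u_i=-k_i\nabla\pi+u_*e$. Pass to the frame moving with velocity $u_*e$. With $\lambda=k_1s+k_2(1-s)$, system (4.1) becomes (1.1) with

$$v=u-u_*e,\qquad f=\frac{k_1s}{\lambda},\qquad\mu=\frac1\lambda .$$

Integrating (4.2) over the interface gives $(k_1-k_2)(u_\infty-u_*)>0$.

If $k_1>k_2$, rescale time so that $v=e$ at infinity. Since $f''=-2k_1k_2(k_1-k_2)/\lambda^3<0$, assumptions (f) and (μ) hold with $s_*=0$, and (4.2) is (γ). If $k_1<k_2$, first reflect $x_N$ and exchange the two fluids. These changes preserve the entropy inequalities, so Theorem 2.2 applies. ∎
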